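\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hh}{\mathbb H^{n+1}}
\newcommand{\Ss}{\mathbb S^n}
\newcommand{\R}{\mathbb R}
\newcommand{\ka}{\kappa}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Inverse curvature flows in hyperbolic space]{A short proof of Gerhardt's theorem on inverse curvature flows in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gerhardt's theorem on the long-time existence and the asymptotic behaviour of star-shaped inverse curvature flows in $\Hh$. A single application of the maximum principle turns the uniform curvature bounds into the optimal decay rate. In the time variable $1-e^{-2t/n}$ the flow then becomes a uniformly parabolic equation on a finite interval, and standard regularity theory yields existence for all time together with all asymptotic estimates of higher order.
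\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A star-shaped hypersurface of Euclidean space that expands by an inverse curvature flow does so for all time and becomes round after rescaling, as Gerhardt \cite{G90} and Urbas \cite{U} proved. The corresponding theorem in hyperbolic space is due to Gerhardt \cite{G11}. Its asymptotic part is considerably harder, because the diffusion coefficients of the rescaled equation decay like $e^{-2t/n}$. In this paper we give a short proof, in which this degeneration is removed by a change of the time variable.

Let $n\ge2$, let $\Gamma\subset\R^n$ be an open, convex, symmetric cone containing $(1,\dots,1)$, and let $F\in C^\infty(\Gamma)\cap C^0(\bar\Gamma)$ be symmetric, concave, homogeneous of degree $1$ and monotone, i.e., $\pa F/\pa\ka_i>0$. Assume
\begin{equation}
F>0\ \text{ in }\Gamma,\qquad F=0\ \text{ on }\pa\Gamma,\qquad F(1,\dots,1)=n.
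\end{equation}
A hypersurface is \emph{admissible} if its principal curvatures lie in $\Gamma$. It is \emph{star-shaped} if, in geodesic polar coordinates around a fixed point of $\Hh$, it is the graph of a smooth function $r>0$ on $\Ss$. We study the flow
\begin{equation}\label{flow}
\dot X=\frac1F\,\nu,
\end{equation}
where $\nu$ is the outward unit normal, starting from a smooth, admissible, star-shaped hypersurface $M_0$. The second fundamental form of the leaves $M(t)$ is denoted by $h^i_j$.

\begin{thm}\label{T1}
The flow \eqref{flow} has a smooth solution for $0\le t<\infty$. Its leaves are admissible graphs of functions $r(t,\cdot)$, and
\begin{equation}\label{main}
\abs{r-\tfrac tn}\le C,\qquad \abs{h^i_j-\delta^i_j}\le Ce^{-\frac{2t}n}.
\end{equation}
In particular, the leaves tend to infinity, and they become strongly convex and umbilic at an exponential rate.
\end{thm}

For the second statement, identify $\Hh$ with the ball $B_2(0)\subset\R^{n+1}$ carrying the metric $(1-\frac14\abs X^2)^{-2}dX^2$, the centre of the polar coordinates being the origin. Then $M(t)$ is the Euclidean radial graph of $u=2\tanh\frac r2$. Let $A$ be its Euclidean second fundamental form, and $D^mA$ the covariant derivatives of $A$ in the induced Euclidean metric.

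\begin{thm}\label{T2}
For every $m\ge1$ we have
\begin{equation}\label{DmA}
\norm{D^mA}\le C_me^{-\frac tn},
\end{equation}
and $(u-2)e^{\frac tn}$ converges in $C^\infty(\Ss)$ to a strictly negative function.
\end{thm}

We shall read this off from the following stronger result.

\begin{thm}\label{T3}
There is a function $w\in C^\infty([0,1]\times\Ss)$ such that
\begin{equation}\label{defw}
r(t,x)=\tfrac tn+w(1-e^{-\frac{2t}n},x).
\end{equation}
\end{thm}

\begin{rem}
Theorems \ref{T1} and \ref{T2} are the main results of \cite{G11}, where the rate in \eqref{main} is $e^{-t/n}$. The rate $e^{-2t/n}$ is due to Scheuer \cite{S15}, who also treats the speeds $F^{-p}$. For the inverse mean curvature flow see also \cite{D,BHW}, and for other ambient spaces \cite{CM,Lu,S19}. The limit $w(1,\cdot)$ need not be constant, by an example of Hung and Wang \cite{HW}. We have not found Theorem \ref{T3} in the literature.

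In \cite{G11} and \cite{S15} the uniform bounds are followed by a chain of successively improved decay estimates for the gradient and the curvatures, and then by decay estimates for the derivatives of every order. Here the first of these two stages is replaced by Lemma \ref{L:decay}. It rests on the observation that the largest principal curvature $\ka_n$ and the function $n/F$ satisfy the same differential inequality, and that the larger of the two is close to $1$ only if all principal curvatures are. The second stage disappears: the one use of the Krylov and Schauder estimates that is needed anyway for long-time existence already gives Theorem \ref{T3}.
\end{rem}

\begin{rem}
No estimate from the papers above is assumed, but several ideas are taken from them. Lemmas \ref{L:C0}, \ref{L:F} and \ref{L:C2} follow \cite[Lemmas 3.1, 4.1, 4.4]{G11}. In the last of these we use a slightly different test function and shorten the argument; for its use of the third order terms compare also \cite{SUW}. Lemma \ref{L:C1} is close to the gradient estimate in \cite{S15b}. The two functions whose maximum is estimated in Lemma \ref{L:decay} are variants of test functions that were used separately for $\ka_n$ in \cite{S15,CM,Lu} and for the speed in \cite{G11,BHW}. An exponential substitution that makes the time interval finite was applied by Neves \cite{N} to a quasilinear equation of Shi--Tam type on the leaves of an inverse mean curvature flow. We apply it to the flow itself.
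\end{rem}

\section{Definitions and conventions}

Constants $C$ are positive, depend only on $F$ and $M_0$, and may change from line to line. The principal curvatures are labelled so that $\ka_1\le\dots\le\ka_n$, and we put
\begin{equation}
a_i=F^{-2}\frac{\pa F}{\pa\ka_i},\qquad P=\sum_ia_i,\qquad Q=\sum_ia_i\ka_i^2.
\end{equation}
By concavity and Euler's relation, $F(\lambda)\le\sum_i\frac{\pa F}{\pa\ka_i}(\ka)\lambda_i$ for $\ka,\lambda\in\Gamma$. Taking $\lambda$, respectively $\ka$, equal to $(1,\dots,1)$, we record
\begin{equation}\label{alg}
\sum_ia_i\ka_i=\frac1F,\qquad P\ge\frac n{F^2},\qquad 0<F\le\sum_i\ka_i\le n\ka_n.
\end{equation}

We use the following standard facts, cf.\ \cite[Section 2.1]{CP} or \cite{A07}. The symmetric matrices with eigenvalues in $\Gamma$ form a convex set, on which $F$ is a smooth concave function. At the matrix $\operatorname{diag}(\ka_1,\dots,\ka_n)$ its derivatives satisfy $F^{-2}F^{ij}=a_i\delta^{ij}$ and
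\begin{equation}\label{conc}
F^{-2}F^{kl,rs}\eta_{kl}\eta_{rs}\le-2\sum_{\ka_i<\ka_n}\frac{a_i-a_n}{\ka_n-\ka_i}\,\eta_{in}^2
\end{equation}
for symmetric $\eta$. Moreover $a_1\ge\dots\ge a_n>0$, and $a_i=a_n$ if $\ka_i=\ka_n$.

The hyperbolic metric is $\bar g=dr^2+\sinh^2r\,\sigma_{ij}dx^idx^j$, where $\sigma$ is the round metric. Let $r_i$ and $r_{ij}$ be the components of the derivatives $Dr$ and $D^2r$ with respect to $\sigma$. For the graph of $r$ we have
\begin{equation}\label{graph}
\begin{gathered}
g_{ij}=r_ir_j+\sinh^2r\,\sigma_{ij},\qquad v^2=1+\frac{\abs{Dr}^2}{\sinh^2r},\\
v\,h_{ij}=\coth r\,(g_{ij}+r_ir_j)-r_{ij},
\end{gathered}
\end{equation}
where $v^{-1}=\langle\pa_r,\nu\rangle$. Up to a reparametrization, \eqref{flow} is the parabolic equation
\begin{equation}\label{scalar}
\pa_tr=\frac vF.
\end{equation}
It has a unique smooth admissible solution on a maximal interval $[0,T^*)$, cf.\ \cite[Sections 2.5, 2.6]{CP}. The estimates of Sections \ref{S3} and \ref{S4} refer to this interval.

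On the leaves we consider the functions
\begin{equation}
c=\cosh r,\qquad s=\langle\bar\na c,\nu\rangle=\frac{\sinh r}v,\qquad q=\frac sc=\frac{\tanh r}v\in(0,1)
\end{equation}
and, in the parametrization $X(t,\xi)$ of \eqref{flow}, the operator
\begin{equation}
L=\frac d{dt}-F^{-2}F^{ij}\na_i\na_j,
\end{equation}
where $\na$ is the connection of $M(t)$. We compute in orthonormal frames in which $h_{ij}=\ka_i\delta_{ij}$. Thus, for $z>0$,
\begin{equation}\label{log}
L\log z=\frac{Lz}z+\sum_ia_i(\na_i\log z)^2.
\end{equation}
The following evolution equations are well known.

\begin{lem}\label{L:ev}
We have $\na_is=\ka_i\na_ic$, $\abs{\na c}^2=c^2-1-s^2$, and
\begin{equation}\label{ev}
Lc=\frac{2s}F-Pc,\qquad Ls=Qs,\qquad L\frac1F=(Q-P)\frac1F.
\end{equation}
Near any given point there is a smooth function $\zeta\le\ka_n$ which, at that point, equals $\ka_n$ and satisfies
\begin{equation}\label{evk}
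L\zeta\le(Q+P)\zeta-\frac{2\zeta^2}F-2\sum_{\ka_i<\ka_n}\frac{a_i-a_n}{\ka_n-\ka_i}(\na_i\zeta)^2.
\end{equation}
\end{lem}

\begin{proof}
From $\abs{\bar\na c}^2=c^2-1$, $\bar\na^2c=c\bar g$ and the Codazzi equation we get the first two identities and
\[
\na_i\na_jc=cg_{ij}-sh_{ij},\qquad \na_i\na_js=\na^kh_{ij}\na_kc+ch_{ij}-sh_i^kh_{kj}.
\]
The usual variation formulas give $\dot c=s/F$, $\dot s=c/F-\langle\na c,\na F^{-1}\rangle$ and
\[
\dot h^i_j=-\na^i\na_jF^{-1}-F^{-1}(h^i_kh^k_j-\delta^i_j).
\]
Since $F^{-2}F^{ij}h_{ij}=F^{-1}$, this proves \eqref{ev}. Inserting Simons' identity
\[
F^{kl}\na_i\na_jh_{kl}=F^{kl}\na_k\na_lh_{ij}+F^2(Q+P)h_{ij}-F(h_i^kh_{kj}+g_{ij})
\]
into the formula for $\dot h^i_j$, we find
\[
Lh^i_j=(Q+P)h^i_j-\frac2Fh^i_kh^k_j+F^{-2}F^{kl,rs}\na^ih_{kl}\na_jh_{rs}-2F^{-3}\na^iF\,\na_jF.
\]
Take normal coordinates at the given point that diagonalize $h$ there, and let $\zeta=h_{nn}/g_{nn}$. At this point $L\zeta=Lh^n_n$ and $\na_i\zeta=\na_ih_{nn}=\na_nh_{in}$, so \eqref{evk} follows from \eqref{conc}.
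\end{proof}

We say that a function $z$ has a \emph{new maximum} at $(t_0,\xi_0)$ if $t_0>0$ and $z(t_0,\xi_0)$ is the maximum of $z$ on $[0,t_0]\times\Ss$. To bound $z$ from above it suffices to bound it at its new maxima. If $z$ is smooth, then $\na z=0$ and $Lz\ge0$ at such a point. If $z$ is an increasing function of $\ka_n$, the new maximum persists when $\ka_n$ is replaced by $\zeta$. We may therefore treat $\ka_n$ as a smooth function satisfying \eqref{evk}.

\section{First estimates}\label{S3}

\begin{lem}\label{L:C0}
We have $C^{-1}\le e^{-\frac tn}\sinh r\le C$. Consequently $\abs{r-\frac tn}\le C$ and $C^{-1}\le e^{-\frac tn}c\le C$.
\end{lem}

\begin{proof}
At a spatial maximum of $r$, \eqref{graph} gives $v=1$ and $\ka_i\ge\coth r$. Hence $F\ge n\coth r$ and, by \eqref{scalar}, $\pa_t(e^{-t/n}\sinh r)\le0$. At a spatial minimum the inequalities are reversed. So $e^{-t/n}\sinh r$ stays between its initial extreme values.
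\end{proof}

\begin{lem}\label{L:C1}
We have $q\ge q_0:=\min_{M_0}q>0$. If $F$ is bounded from above, then $1-q\le e^{-\delta t}$ for some $\delta>0$.
\end{lem}

\begin{proof}
By \eqref{alg}, $Q+P-2/F=\sum_ia_i(\ka_i-1)^2\ge0$. At a point where $\na q=0$, i.e., $\na\log s=\na\log c$, we thus obtain from \eqref{log} and \eqref{ev}
\[
\frac{Lq}q=Q+P-\frac{2q}F\ge\frac{2(1-q)}F>0.
\]
Hence $-q$ has no new maximum. If $F\le C_0$ and $\delta=q_0/C_0$, then $Lq\ge2\delta(1-q)$ at such points, so $e^{\delta t}(1-q)$ has no new maximum either.
\end{proof}

By these two lemmas we can fix a constant $K$ such that $\tilde s=Ke^{-t/n}s$ and $\tilde c=Ke^{-t/n}c$ satisfy
\begin{equation}\label{tilde}
2\le\tilde s\le\tilde c\le C,\qquad\abs{\na\tilde c}\le C.
\end{equation}
Their evolution equations are
\begin{equation}\label{evtilde}
L\tilde s=(Q-\tfrac1n)\tilde s,\qquad L\tilde c=\frac{2\tilde s}F-(P+\tfrac1n)\tilde c.
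\end{equation}

\begin{lem}\label{L:F}
We have $F\ge C^{-1}$.
\end{lem}

\begin{proof}
At a new maximum of $z=\log F^{-1}-\log\tilde s$ the gradient terms from \eqref{log} cancel, and
\[
0\le Lz=\frac1n-P\le\frac1n-\frac n{F^2}.
\]
Thus $F\ge n$ at this point. By \eqref{tilde}, $z$ is bounded from above, and the claim follows.
\end{proof}

\section{\texorpdfstring{$C^2$}{C2}-estimates}\label{S4}

\begin{lem}\label{L:C2}
The principal curvatures stay in a compact subset of $\Gamma$.
\end{lem}

\begin{proof}
It suffices to prove $\ka_n\le C$. Indeed, $\abs{\ka_i}\le C$ then follows from $\sum_i\ka_i>0$, and Lemma \ref{L:F} keeps the curvatures away from $\pa\Gamma$. Consider a new maximum of
\[
z=\log\ka_n-\varphi+\tilde c,\qquad\varphi=\log(\tilde s-1),
\]
and assume that $\ka_n\ge1$ there. Define
\[
\hat a_i=\begin{cases}a_n,&\text{if }\ka_i\ge-\ka_n,\\ a_i,&\text{if }\ka_i<-\ka_n.\end{cases}
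\]
In the first case $\ka_n-\ka_i\le2\ka_n$. Therefore \eqref{log} and \eqref{evk} give
\[
L\log\ka_n\le Q+P-\frac{2\ka_n}F+\sum_i\hat a_i(\na_i\log\ka_n)^2,
\]
while \eqref{evtilde} and $a_i\ge\hat a_i$ give
\[
L\varphi\ge(Q-\tfrac1n)\frac{\tilde s}{\tilde s-1}+\sum_i\hat a_i(\na_i\varphi)^2.
\]
Using \eqref{evtilde} for $\tilde c$, and $\tilde c\ge2\ge\tilde s/(\tilde s-1)$, we arrive at
\begin{equation}\label{Lz}
0\le Lz\le-\frac Q{\tilde s-1}+\frac{2(\tilde s-\ka_n)}F+\sum_i\hat a_i\bigl\{(\na_i\log\ka_n)^2-(\na_i\varphi)^2\bigr\}.
\end{equation}
Since $\na\log\ka_n=\na\varphi-\na\tilde c$ and $\na_i\tilde s=\ka_i\na_i\tilde c$, the term in braces equals
\[
(\na_i\tilde c)^2\Bigl(1-\frac{2\ka_i}{\tilde s-1}\Bigr)\le C(1+\abs{\ka_i}).
\]
Now $\hat a_i(1+\abs{\ka_i})$ is at most $2a_n\ka_n$ in the first case and at most $2a_i\abs{\ka_i}$ in the second, so it is at most $2Q/\ka_n$ in both. Hence \eqref{Lz} becomes
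\[
0\le\Bigl(\frac C{\ka_n}-\frac1{\tilde s-1}\Bigr)Q+\frac{2(\tilde s-\ka_n)}F.
\]
In view of \eqref{tilde}, this bounds $\ka_n$ at the new maximum. Thus $z$, and with it $\ka_n$, is bounded from above.
\end{proof}

In particular $F$ and the $a_i$ are bounded, and the second part of Lemma \ref{L:C1} applies. We come to the main estimate.

\begin{lem}\label{L:decay}
We have $v-1\le Ce^{-\frac{2t}n}$ and $\abs{\ka_i-1}\le Ce^{-\frac{2t}n}$ for all $i$.
\end{lem}

\begin{proof}
Let
\begin{equation}
y=\max\Bigl\{\ka_n,\frac nF\Bigr\},\qquad Y=\frac yq.
\end{equation}
The previous lemmas show that $Y\le C$.

(i) We first check that $Y-1$ controls the quantities in question. Since $F\le n\ka_n$, we have $y\ge1$. Hence
\begin{equation}\label{vY}
1\le v<\frac1q\le Y.
\end{equation}
Furthermore $\ka_i/q\le Y$ and $F/q\ge n/Y\ge n(2-Y)$. As $\ka_1\ge F-(n-1)\ka_n$, it follows that
\begin{equation}\label{kY}
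\Bigl|\frac{\ka_i}q-1\Bigr|\le(2n-1)(Y-1).
\end{equation}
By \eqref{vY} and \eqref{kY}, it is enough to prove $Y-1\le Ce^{-2t/n}$.

(ii) Consider a new maximum of
\[
z=(Y-1)\exp\bigl(\tfrac{2t}n+\Lambda e^{-\delta t}\bigr),
\]
where $\delta$ is taken from Lemma \ref{L:C1} and $\Lambda>0$ will be chosen below. The new maximum persists if we replace $y$ by whichever of $\ka_n$ and $n/F$ is larger at this point. In either case
\begin{equation}\label{Ly}
Ly\le(Q+P)y-\frac{2y^2}F.
\end{equation}
For $y=\ka_n$ this is contained in \eqref{evk}. For $y=n/F$ it follows from $Ly=(Q-P)y$ and $P\ge n/F^2=y/F$.

We have $\log Y=\log y-\log s+\log c$ and $\na Y=0$. Together with $\na_i\log s=\frac{\ka_i}q\na_i\log c$, this gives
\[
(\na_i\log y)^2-(\na_i\log s)^2+(\na_i\log c)^2=2\Bigl(1-\frac{\ka_i}q\Bigr)(\na_i\log c)^2.
\]
From \eqref{log}, \eqref{ev} and \eqref{Ly} we therefore obtain
\[
\frac{LY}Y\le-\frac{2(y-q)}F+2\sum_ia_i\Bigl(1-\frac{\ka_i}q\Bigr)(\na_i\log c)^2.
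\]
Here $\abs{\na\log c}^2\le1-q^2\le2e^{-\delta t}$, so the sum is at most $Ce^{-\delta t}(Y-1)$, by \eqref{kY}. Moreover $Y(y-q)=y(Y-1)$ and $y/F\ge\ka_n/F\ge1/n$. Thus
\[
LY\le\Bigl(-\frac2n+C_1e^{-\delta t}\Bigr)(Y-1)
\]
with a constant $C_1$ that does not depend on $\Lambda$. If $\Lambda>C_1/\delta$, this means $Lz<0$, which is impossible. Hence $z$ is bounded by its maximum at $t=0$.
\end{proof}

\section{Existence for all time and higher order estimates}

We need the standard regularity theorem for fully nonlinear parabolic equations. In its statement $G$ is a function of $(D^2w,Dw,w,x,\rho)$, regarded as independent variables, i.e., as a point in the product of the bundle of $2$-jets over $\Ss$ with the interval $0\le\rho\le1$.

\begin{thm}[Krylov, Schauder]\label{T:reg}
Let $G$ be smooth on a relatively open subset $\mathcal O$ of this space. Assume that, as a function of $D^2w$ with the other variables fixed, $G$ has a convex domain, is convex, and has a positive definite derivative. Let $w\in C^\infty([0,\rho^*)\times\Ss)$, $\rho^*\le1$, solve
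\begin{equation}\label{G}
\pa_\rho w=G(D^2w,Dw,w,x,\rho),
\end{equation}
and suppose that the arguments of $G$ stay in a compact subset of $\mathcal O$. Then all derivatives of $w$ are bounded, so that $w$ extends smoothly to $[0,\rho^*]\times\Ss$.
\end{thm}

This is Krylov's interior $C^{2,\alpha}$-estimate \cite[Section 5.5]{K}, see also \cite[Theorem 4]{A04}, applied to $-w$ and followed by the linear Schauder estimates \cite[Chapter IV]{L} for the differentiated equation. It is immaterial that $G$ is not defined for all Hessians. Indeed, $D^2w$ and $\pa_\rho w$ are bounded, so $w$ and $Dw$ are uniformly continuous. In coordinate cylinders of a fixed small size one may therefore replace $G$ by the supremum of its tangent planes over a compact set of Hessians, which is a uniformly elliptic Bellman operator with smooth coefficients.

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T3}]
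Put $\tau=e^{-2t/n}$ and $\rho=1-\tau$. Define $w$ by \eqref{defw} for $0\le\rho<\rho^*=1-e^{-2T^*/n}$, where $\rho^*=1$ if $T^*=\infty$. Then
\[
\frac1{\sinh^2r}=\tau b,\qquad\text{where}\quad b=\frac4{(e^w-\tau e^{-w})^2}.
\]
With $k=\coth r=\sqrt{1+\tau b}$ and $\gamma_{ij}=\sigma_{ij}+\tau b\,w_iw_j$, the formulas \eqref{graph} read
\begin{equation}\label{hw}
v=\sqrt{1+\tau b\abs{Dw}^2},\qquad v\,h^i_j=k\delta^i_j-\tau b\,\gamma^{il}(w_{lj}-k\,w_lw_j).
\end{equation}
Since $d\rho/dt=2\tau/n$, equation \eqref{scalar} takes the form \eqref{G} with
\begin{equation}\label{defG}
G=\frac n{2\tau}\Bigl(\frac v{F(h^i_j)}-\frac1n\Bigr).
\end{equation}
We verify the hypotheses of Theorem \ref{T:reg}.

(i) \emph{Smoothness.} The formulas \eqref{hw} define $v$ and $h^i_j$ as smooth functions of $(D^2w,Dw,w,x,\rho)$ on the set where $e^{2w}>\tau$, the value $\tau=0$ included, and $h^i_j$ is self-adjoint with respect to $\gamma$. Let $\mathcal O$ be the relatively open subset on which the eigenvalues of $h^i_j$ lie in $\Gamma$. For $\tau=0$ we have $v=1$ and $h^i_j=\delta^i_j$, whatever the other variables are. So $\mathcal O$ contains $\{\tau=0\}$, and the bracket in \eqref{defG} is a smooth function on $\mathcal O$ that vanishes there. Hence $G$ is smooth on all of $\mathcal O$.

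(ii) \emph{Convexity and ellipticity.} Let $\tau>0$. As $h^i_j$ is affine in $D^2w$ and $1/F$ is convex, $G$ is a convex function of $D^2w$ on a convex domain. In a $\gamma$-orthonormal basis that diagonalizes $h^i_j$,
\[
\frac{\pa G}{\pa w_{ij}}=\frac{nb}2\,a_i\delta^{ij}.
\]
The convexity and this formula extend to $\tau=0$ by continuity, and the right-hand side is positive definite on all of $\mathcal O$.

(iii) \emph{Compactness.} Along the solution, Lemma \ref{L:C0} gives $\abs w\le C$ and $C^{-1}\le b\le C$, so that $e^{2w}-\tau\ge C^{-1}$. By Lemma \ref{L:decay}, $v-1$ and $h^i_j-\delta^i_j$ are $O(\tau)$, and so is $k-1$. The first formula in \eqref{hw} now yields $\abs{Dw}\le C$, and the second $\abs{D^2w}\le C$. Together with Lemma \ref{L:C2}, this confines the arguments of $G$ to a compact subset of $\mathcal O$.

Thus $w$ extends smoothly to $[0,\rho^*]\times\Ss$. If $T^*$ were finite, the leaves would converge smoothly to an admissible star-shaped hypersurface as $t\to T^*$, and the flow could be continued. Therefore $T^*=\infty$ and $\rho^*=1$, which proves Theorem \ref{T3}. The estimates \eqref{main} are contained in Lemmas \ref{L:C0} and \ref{L:decay}.
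\end{proof}

\begin{rem}
By Taylor's formula at $\rho=1$, the function $r-\frac tn$ has a complete asymptotic expansion in powers of $e^{-2t/n}$, valid in every $C^m(\Ss)$. The rate in \eqref{main} cannot be improved for any solution, because $\ka_i\ge\coth r\ge1+C^{-1}e^{-2t/n}$ at a spatial maximum of $r$.
\end{rem}

\section{The conformally flat parametrization}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $u-2=-4/(e^r+1)$, Theorem \ref{T3} shows that
\[
(u-2)e^{\frac tn}=\frac{-4}{e^w+e^{-\frac tn}}\longrightarrow-4e^{-w(1,\cdot)}<0
\]
in $C^\infty(\Ss)$ as $t\to\infty$, and that $\norm{u-2}_{C^m(\Ss)}\le C_me^{-t/n}$ for all $m$ and $t$. Also $u\ge C^{-1}$, by Lemma \ref{L:C0}. The Euclidean metric and second fundamental form of the graph of $u$ are
\[
\hat g_{ij}=u_iu_j+u^2\sigma_{ij},\qquad A_{ij}=\frac{u^2\sigma_{ij}+2u_iu_j-uu_{ij}}{\sqrt{u^2+\abs{Du}^2}}.
\]
Hence $\hat g$ is uniformly equivalent to $\sigma$ and bounded in every $C^m(\Ss)$. The tensor $A-\frac12\hat g$ is a smooth function of $(D^2u,Du,u)$ that vanishes for $u\equiv2$, so it is $O(e^{-t/n})$ in every $C^m(\Ss)$. For $m\ge1$ we have $D^mA=D^m(A-\frac12\hat g)$, and \eqref{DmA} follows.
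\end{proof}

\end{document}
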